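\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\adj}{adj}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\LR}{\mathcal L}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Localized excitations and general observables]{Lieb-Robinson Bounds and Clustering for All Local Observables in the Regime of Localized Excitations}
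\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider disordered quantum oscillator systems in any dimension, restricted to the regime of localized excitations of Abdul-Rahman, Sims and Stolz. We extend their zero-velocity Lieb-Robinson bound from Weyl operators to all bounded local observables, in operator norm, with a constant which depends on the observables only through their norms and supports. On cubes, such a bound holds if and only if the one-particle energy cutoff defining the regime lies below the top of the spectrum. For cutoffs below $4$ the constant grows at most exponentially with the diameters of the supports, and exponential growth is necessary. We also prove exponential clustering of dynamic correlations for all bounded observables, at a rate independent of the occupation numbers. For Weyl operators the occupation number enters as a linear prefactor, which is sharp.
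\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}

A zero-velocity Lieb-Robinson bound states that two distant observables almost commute at all times. For the disordered XY chain \cite{HSS}, and in the droplet spectrum of the XXZ chain \cite{EKS}, such bounds hold for every pair of local observables and involve only their norms and supports. For bosons less is available. Bounds for oscillator lattices, with or without disorder, have typically been stated for Weyl operators and for positions and momenta \cite{CSE,NRSS,NSS}. Bounds for Bose-Hubbard models usually depend on the state \cite{KS,YL}.

Localization in disordered oscillator systems was established by Nachtergaele, Sims and Stolz \cite{NSS}. Abdul-Rahman, Sims and Stolz \cite{ARSS} then treated the dynamics when the effective Anderson Hamiltonian is only known to be localized below an energy $\lambda_0$. They restricted all observables to the \emph{regime of localized excitations}, in which the modes above $\lambda_0$ are empty and the other modes are arbitrarily occupied. Later work on this model includes entanglement bounds \cite{BSW,AR,ARSS24}.

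Our goal is to remove two limitations of the results in \cite{ARSS}. First, their Lieb-Robinson bound for Weyl operators $\W(f)$ and $\W(g)$ grows linearly with each of $f$ and $g$, although these operators have norm one. It therefore gives no uniform estimate for bounded observables, even on single sites. Second, they obtain the decay rate $\mu/(\kappa+1)$ for the correlations of Weyl operators in eigenstates with at most $\kappa$ excitations per mode, where $\mu$ is the one-particle rate.

We prove a zero-velocity bound for all bounded local observables, in operator norm and without limiting the occupation numbers. The restriction to localized excitations is what makes this possible: without it the bound is false, however strong the disorder. The vacuum fluctuations of the empty modes smooth a local observable, provided that every local one-particle vector has some spectral weight above $\lambda_0$. Much of our work goes into a quantitative form of this uncertainty principle, valid for every $\lambda_0$ below the top of the spectrum. A different regularization, by dissipation, was recently used by Lemm and M\"obus \cite{LM} to obtain almost linear light cones in operator norm for Bose-Hubbard models.

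Section~\ref{sec:model} describes the model and Section~\ref{sec:prelim} collects tools. In Section~\ref{sec:LR} we state and prove the Lieb-Robinson bounds, and show that the range of $\lambda_0$ and the exponential dependence on the supports are optimal. In Section~\ref{sec:cor} we prove clustering at the full rate $\mu$ for every $\kappa$, for Weyl operators as well as for general bounded observables. That section also covers fully localized systems without any restriction. The uncertainty principle for large $\lambda_0$ is proven in Appendix~\ref{app:UP}.

One quantitative question is left open. For $\lambda_0\ge4$ our Lieb-Robinson bound involves a fractional moment whose order depends on the diameters of the supports. A fractional moment cannot be avoided in general, but we do not know if its order can be chosen independently of the supports.

\section{Disordered quantum oscillator systems}\label{sec:model}

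\subsection{Model and assumptions}

The setting is that of \cite{ARSS}. Let $\Lambda\subset\Z^\nu$ be a finite rectangular box. Distances $|x-y|$ and $d(X,Y)$, as well as diameters, refer to the $\ell^1$-metric. On $\mathcal H_\Lambda=\bigotimes_{x\in\Lambda}L^2(\R)$ let
\[
H_\Lambda=\sum_{x\in\Lambda}p_x^2+q^Thq,\qquad
(hu)(x)=\sum_{y\in\Lambda:\,|x-y|=1}(u(x)-u(y))+k_xu(x).
\]
The $k_x$ are i.i.d.\ with a bounded density $\rho$ of compact support in $[0,\infty)$. Put
\[
k_-=\min\supp\rho,\qquad k_+=\max\supp\rho,\qquad \lambda_+=4\nu+k_+ .
\]
Then $0<h\le\lambda_+$ almost surely, and $\lambda_+$ is the top of the almost sure spectrum of the Anderson model $h_\infty=-\Delta+k$ on $\Z^\nu$. Almost surely, $h$ and $H_\Lambda$ have simple spectrum \cite[Section~2.1 and Lemma~B.1]{ARSS}.

Fix $\lambda_0\in(0,\lambda_+]$ and write $\X=\chi_{[0,\lambda_0]}(h)$, $\X^c=\one-\X$. As in \cite{ARSS}, we assume throughout that there are $C_0<\infty$ and $\mu>0$ with
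\begin{equation}\label{loc}
\E\Big(\sup_{|u|\le1}|\langle\delta_x,h^{-1/2}u(h)\X\delta_y\rangle|\Big)\le C_0e^{-\mu|x-y|}
\end{equation}
for all $\Lambda$ and $x,y\in\Lambda$. This holds for some $\lambda_0>0$ in every dimension, and for $\lambda_0=\lambda_+$ at large disorder \cite[Appendix~A]{NSS}. It persists, with the same constants, when $\lambda_0$ is lowered. Unless we say otherwise, $C$ and $c$ are positive constants which depend only on $\nu,\rho,\lambda_0,C_0,\mu$ and may change from line to line.

\subsection{Free bosons and localized excitations}

Let $\varphi_j$, $1\le j\le|\Lambda|$, be real orthonormal eigenvectors of $h$ with eigenvalues $\gamma_j^2$, $\gamma_j>0$, and let $\gamma=\diag(\gamma_j)$. In terms of the annihilation operators
\[
b_j=\frac1{\sqrt2}\sum_x\varphi_j(x)\big(\gamma_j^{1/2}q_x+i\gamma_j^{-1/2}p_x\big)
\]
one has $H_\Lambda=\sum_j\gamma_j(2b_j^*b_j+1)$. Its normalized eigenvectors are the occupation number states $\psi_\alpha$, $\alpha\in\N_0^{|\Lambda|}$. Simplicity of the spectrum of $H_\Lambda$ means that the $\gamma_j$ are rationally independent. Set
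\[
S=\{j:\gamma_j^2\le\lambda_0\},\qquad \I=\{\alpha:\supp\alpha\subset S\},\qquad
P_\I=\sum_{\alpha\in\I}|\psi_\alpha\rangle\langle\psi_\alpha| .
\]
The range of $P_\I$ is the regime of localized excitations. We write $A_\I=P_\I AP_\I$ and $\tau_t(A)=e^{itH_\Lambda}Ae^{-itH_\Lambda}$. For non-empty $X\subset\Lambda$, let $\A_X$ be the algebra of \emph{all} bounded operators on $\bigotimes_{x\in X}L^2(\R)$, viewed as operators on $\mathcal H_\Lambda$.

The supremum in \eqref{loc} almost surely equals
\[
Q(x,y)=\sum_{j\in S}\gamma_j^{-1}|\varphi_j(x)\varphi_j(y)| ,
\]
and we put $Q(X,Y)=\sum_{x\in X,y\in Y}Q(x,y)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weyl operators and their restrictions}\label{sec:weyl}

For $\zeta\in\C^{|\Lambda|}$ let
\[
b(\zeta)=\sum_j\bar\zeta_jb_j,\qquad \Phi(\zeta)=\tfrac1{\sqrt2}\big(b(\zeta)+b(\zeta)^*\big),\qquad W_\zeta=e^{i\Phi(\zeta)} .
\]
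All calculations with the fields $\Phi(\zeta)$ take place on the Schwartz space. The canonical commutation relations give $[\Phi(\zeta),\Phi(\xi)]=i\IM\langle\zeta,\xi\rangle$ and
\begin{equation}\label{CCR}
[\Phi(\zeta),W_\xi]=-\IM\langle\zeta,\xi\rangle W_\xi,\qquad
W_\xi W_\zeta=e^{i\IM\langle\zeta,\xi\rangle}W_\zeta W_\xi,\qquad
\tau_t(W_\zeta)=W_{e^{2it\gamma}\zeta}.
\end{equation}
For $f:\Lambda\to\C$, the Weyl operator $\W(f)=\exp\big(i\sum_x(\RE f(x)q_x+\IM f(x)p_x)\big)$ equals $W_{Vf}$, where
\[
(Vf)_j=\gamma_j^{-1/2}\langle\varphi_j,\RE f\rangle+i\gamma_j^{1/2}\langle\varphi_j,\IM f\rangle .
\]
This formula shows, with $c_0=\max\{\lambda_+,\lambda_0^{-1}\}^{1/4}$, that
\begin{gather}
c_0^{-1}\|\X^cf\|\le\|\one_{S^c}Vf\|\le c_0\|\X^cf\|,\label{high}\\
\sum_{j\in S}|(Vf)_j(Vg)_j|\le\max\{1,\lambda_0\}\sum_{x,y}|f(x)g(y)|\,Q(x,y).\label{low}
\end{gather}
Since $P_\I$ projects the modes in $S^c$ onto their vacuum,
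\begin{equation}\label{restr}
\W(f)_\I=C_fW_{\one_SVf}P_\I,\qquad C_f=e^{-\|\one_{S^c}Vf\|^2/4},
\end{equation}
and $W_{\one_SVf}$ commutes with $P_\I$; see \cite[Lemma~3.1]{ARSS}. Hence
\begin{equation}\label{phase}
\W(g)_\I\,\tau_t(\W(f)_\I)=e^{i\beta_t(f,g)}\tau_t(\W(f)_\I)\,\W(g)_\I,\qquad
\beta_t(f,g)=\IM\langle e^{2it\gamma}\one_SVf,Vg\rangle .
\end{equation}

The linear span $\A_X^0$ of the $\W(f)$ with $\supp f\subset X$ is a strongly dense $*$-subalgebra of $\A_X$. By Kaplansky's theorem its unit ball is strongly dense in that of $\A_X$. All suprema over the unit ball of $\A_X$ below can thus be taken over a fixed countable subset of $\A_X^0$. In particular, they are measurable.

\subsection{Green function bounds}

For $D\subset\Lambda$ let $h_D=\one_Dh\one_D$ on $\ell^2(D)$ and let $G_D(z)=(h_D-z)^{-1}$, extended by zero. For each fixed $z\in\C$ this exists almost surely. We write $G=G_\Lambda$ and $G_\infty(z)=(h_\infty-z)^{-1}$. We will use three known facts.

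\begin{itemize}
\item[(G1)] \emph{A priori bound} \cite{AM}, \cite[Lemma~4.1]{St}. We have $\E|G_D(x,y;z)|^{1/2}\le C$ for all $D,x,y,z$.
\item[(G2)] \emph{Spectral averaging} \cite{SW}. If $\sigma_v$ is the spectral measure of $h_D$ and $\delta_v$, and the Borel set $J$ does not depend on $k_v$, then $\int\sigma_v(J)\rho(k_v)\,dk_v\le\|\rho\|_\infty|J|$.
\item[(G3)] \emph{Band edge localization} \cite{ASFH}, \cite[Section~7]{St}. There is $\lambda_1<\lambda_+$ such that $\E|G_\infty(x,y;z)|^{1/2}\le Ce^{-c|x-y|}$ for $\RE z\in[\lambda_1,\lambda_+]$ and $\IM z>0$.
\end{itemize}
Real $z$ are included in (G1) by Fatou's lemma. The bound (G3) is usually stated at the lower edge. The two edges are exchanged by changing the sign of $h_\infty$ and conjugating with $(-1)^{|x|}$.

We also need lower bounds, which start from a standard estimate of Cartan type.

\begin{lem}\label{lem:poly}
Let $P\ne0$ be a polynomial in $m$ of the variables $k_x$, of degree at most $n$ in each, $n\ge1$. Let $a$ be the coefficient of its lexicographically largest monomial, for some ordering of the variables. Then $\E|P|^{-1/(2n)}\le C^m|a|^{-1/(2n)}$.
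\end{lem}

\begin{proof}
Factor $P$ as a polynomial in the first variable. By H\"older's inequality and $\sup_{z\in\C}\E|k_x-z|^{-1/2}<\infty$, averaging over this variable replaces $P$ by its leading coefficient at the cost of a factor $C$. Now iterate.
\end{proof}

\begin{lem}[Negative Moments]\label{lem:neg}
For $x,v\in\Lambda$ and $E\in[0,\lambda_+]$,
\[
\E|G(x,v;E)|^{-1/4}\le C^{1+|x-v|}.
\]
\end{lem}

\begin{proof}
Let $\Gamma_0$ be a shortest path from $x$ to $v$ and $N$ its outer boundary in $\Lambda$. Let $\Gamma=\Gamma_0\cup N$, with outer boundary $N'$, and $D=\Lambda\setminus\Gamma$. Then $|\Gamma|+|N'|\le C(1+|x-v|)$. By Schur's formula,
\[
G(x,v;E)=\frac{\adj(K)(x,v)}{\det K},\qquad K=h_\Gamma-E-\one_\Gamma hG'h\one_\Gamma,\qquad G'=\one_{N'}G_D(E)\one_{N'} .
\]
The numerator is affine in each $k_y$, $y\in N$. Its coefficient of $\prod_{y\in N}k_y$ is $\adj(h_{\Gamma_0}-E)(x,v)$. This has modulus one, since $h_{\Gamma_0}$ is tridiagonal. Lemma~\ref{lem:poly} gives $\E|\adj(K)(x,v)|^{-1/2}\le C^{|N|}$.

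For the denominator, the singular values satisfy $s_j(K)\le\lambda_+^2(1+s_j(G'))$. As $G'$ is real symmetric and $1+|t|\le\sqrt2|1+it|$ for real $t$,
\[
|\det K|\le C^{|\Gamma|+|N'|}|\det(\one+iG')|\le C^{|\Gamma|+|N'|}\sum_{Z\subset N'}|\det G'_Z| ,
\]
where the $G'_Z$ are the principal submatrices. Now $1/\det G'_Z=\det(h_D-E)/\det(h_{D\setminus Z}-E)$ is affine in each $k_y$, $y\in Z$, with leading coefficient one. So Lemma~\ref{lem:poly} gives $\E|\det K|^{1/2}\le C^{|\Gamma|+|N'|}$. The Cauchy-Schwarz inequality completes the proof.
\end{proof}

\begin{lem}\label{lem:spec}
Let $J$ be an interval of positive length contained in $[k_-,k_-+4\nu]$ or in $[k_+,\lambda_+]$. There is $c_J>0$ such that, for all cubes $U\subset D\subset\Lambda$,
\[
\PP\big(\tr\one_U\chi_J(h_D)<c_J|U|\big)\le c_J^{-1}e^{-c_J|U|}.
\]
\end{lem}

\begin{proof}
Let $E$ be the midpoint of $J$. For the appropriate sign there is a finitely supported unit vector $u$ with $\|(-\Delta+k_\pm-E)u\|\le|J|/8$. With positive probability, $|k_x-k_\pm|\le|J|/8$ on $\supp u$. If $\supp u$ and its neighbors lie in $U$, this implies $\|(h_D-E)u\|\le|J|/4$, and thus $\langle u,\chi_J(h_D)u\rangle\ge3/4$. A large cube $U$ contains a number of disjoint translates proportional to $|U|$. The corresponding events are independent, and Hoeffding's inequality applies.
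\end{proof}

\section{Lieb-Robinson bounds}\label{sec:LR}

For non-empty $X,Y\subset\Lambda$ define
\[
\LR(X,Y)=\sup_{t\in\R}\ \sup\big\{\|[\tau_t(A_\I),B_\I]\|:\ A\in\A_X,\ B\in\A_Y,\ \|A\|,\|B\|\le1\big\}\le2 .
\]

\begin{thm}[Lieb-Robinson Bounds for All Local Observables]\label{thm:LR}\
\begin{itemize}
\item[(a)] Let $\lambda_0<4$. For all boxes $\Lambda$ and all $X,Y\subset\Lambda$,
\begin{equation}\label{LRa}
\E\big(\LR(X,Y)\big)\le Ce^{C(\diam X+\diam Y)}e^{-\mu d(X,Y)} .
\end{equation}
\item[(b)] Let $\lambda_0<\lambda_+$ and $\ell\in\N$. There are $s=s_\ell\in(0,1]$ and $C_\ell<\infty$ such that, for all cubes $\Lambda$ and all $X,Y\subset\Lambda$ of diameter at most $\ell$,
\begin{equation}\label{LRb}
\E\big(\LR(X,Y)^s\big)\le C_\ell\,e^{-s\mu d(X,Y)} .
\end{equation}
In particular, $\E(\LR(X,Y))\le2C_\ell\,e^{-s\mu d(X,Y)}$.
\end{itemize}
\end{thm}

For comparison, \cite[Theorem~4.1]{ARSS} treats $A=\W(f)$, $B=\W(g)$ and gives the bound $C\sum_{x,y}|f(x)g(y)|e^{-\mu|x-y|}$. That remains the better estimate for small, widely spread $f$ and $g$. Theorem~\ref{thm:LR} is uniform over all observables of norm one with the given supports, and these may depend on the disorder.

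The next result gives the corresponding lower bounds. Let $U_r=[-r,r]^\nu\cap\Z^\nu$.

\begin{thm}[Sharpness]\label{thm:sharp}\
\begin{itemize}
\item[(a)] If $\|h\|\le\lambda_0$, then $\LR(X,Y)=2$ for all $X,Y$. For $\lambda_0=\lambda_+$ this is almost surely the case.
\item[(b)] If $\lambda_0>k_-$, there is $M\in\N$ such that $\E\big(\LR(U_{Mr}\setminus U_r,\{0\})\big)\to2$ as $r\to\infty$, uniformly in the boxes $\Lambda\supset U_{Mr}$.
\end{itemize}
\end{thm}

By part (a), the range of $\lambda_0$ in Theorem~\ref{thm:LR}(b) is exact. By part (b), the prefactor in \eqref{LRa} cannot be subexponential in the diameters. (For $\lambda_0\le k_-$ the regime consists of the ground state only.)

Part (a) also explains the form of \eqref{LRb}. For $\nu\ge2$ thin boxes must be excluded, since $\|h\|\le4+k_+$ on a line segment. Moreover, one cannot always take $s=1$. Let $\nu=1$ and let the disorder be large, so that one $\mu$ serves for all $\lambda_0$. For $\Lambda=[0,n]$ we get $\E(\LR(\{0\},\{n\}))\ge2\,\PP(k_0\le\lambda_0-4)^{n+1}$. This is not $O(e^{-\mu n})$ if $\lambda_0$ is close to $\lambda_+$.

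\subsection{Smoothing by the empty modes}

The relevant one-particle quantity is
\[
\omega(X)=\min\{\|\X^cu\|:\ \supp u\subset X,\ \|u\|=1\}.
\]

\begin{lem}\label{lem:smooth}
If $\omega(X),\omega(Y)>0$, then
\[
\LR(X,Y)\le C\,\frac{Q(X,Y)}{\omega(X)\,\omega(Y)} .
\]
\end{lem}

\begin{proof}
For $f$ supported in $X$, let $f_a$, $1\le a\le2|X|$, list the real and imaginary parts of the values of $f$. Define $g_{a'}$ in the same way for $g$ supported in $Y$. By \eqref{high}, $|f_a|\le c_0\omega(X)^{-1}\|\one_{S^c}Vf\|$. The Riesz lemma for real Hilbert spaces therefore gives vectors $e_a$, supported in $S^c$, with $\|e_a\|\le c_0/\omega(X)$ and $-\IM\langle e_a,Vf\rangle=f_a$. By \eqref{CCR}, the map $D_aA=[\Phi(e_a),A]$ on $\A_X^0$ satisfies $D_a\W(f)=f_a\W(f)$. Define $D'_{a'}$ on $\A_Y^0$ likewise.

On the range of $P_\I$ the modes in $S^c$ are empty. If $\phi$ has at most $m-1$ particles in these modes, then $\|\Phi(e_a)\phi\|\le\sqrt{2m}\,\|e_a\|\|\phi\|$. Thus
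\[
\|\Phi(e_{a_1})\cdots\Phi(e_{a_m})P_\I\|\le\big(\sqrt2c_0/\omega(X)\big)^m\sqrt{m!}.
\]
Expanding an $n$-fold commutator into $2^n$ terms and using $m!(n-m)!\le n!$, we find
\begin{equation}\label{deriv}
\|(D_{a_1}\cdots D_{a_n}A)_\I\|\le\big(\sqrt8c_0/\omega(X)\big)^n\sqrt{n!}\,\|A\| .
\end{equation}

Write $\beta_t(f,g)=\sum_{a,a'}\beta_{aa'}f_ag_{a'}$. By \eqref{low}, $\sum|\beta_{aa'}|\le4\max\{1,\lambda_0\}Q(X,Y)$. Expanding the exponential in \eqref{phase}, as in the Moyal product formula, gives
\[
B_\I\,\tau_t(A_\I)=\sum_{n\ge0}\frac{i^n}{n!}\sum_{a_1,a_1',\dots,a_n,a_n'}\beta_{a_1a'_1}\cdots\beta_{a_na'_n}\,
\tau_t\big((D_{a_1}\cdots D_{a_n}A)_\I\big)(D'_{a'_1}\cdots D'_{a'_n}B)_\I .
\]
This holds for Weyl operators and so, by bilinearity, for all $A\in\A_X^0$, $B\in\A_Y^0$. The term $n=0$ is $\tau_t(A_\I)B_\I$. By \eqref{deriv}, the $n$-th term has norm at most $\varepsilon^n\|A\|\|B\|$, where
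\[
\varepsilon=32c_0^2\max\{1,\lambda_0\}\frac{Q(X,Y)}{\omega(X)\omega(Y)} .
\]
If $\varepsilon\le2/3$, the sum over $n\ge1$ gives $\LR(X,Y)\le3\varepsilon$. If $\varepsilon>2/3$, the same bound follows from $\LR(X,Y)\le2$.
\end{proof}

\subsection{Uncertainty principles and the proof of Theorem~\ref{thm:LR}}

For $\lambda_0<4$ there is a lower bound on $\omega(X)$ which holds for every potential. It combines exponential weights with the classical Chebyshev polynomial argument showing that the spectrum of a one-dimensional discrete Schr\"odinger operator has capacity at least one.

\begin{lem}[Deterministic Uncertainty Principle]\label{lem:UP}
Let $\lambda_0<4$. There is $M$, depending only on $\nu,\lambda_0,\lambda_+$, such that $\omega(X)\ge e^{-M(1+\diam X)}$ whenever $\diam\Lambda\ge M(1+\diam X)$.
\end{lem}

\begin{proof}
Choose $\theta$ so large that $r=1-(1+\lambda_+)/\theta>\lambda_0/4$. Choose $M_1\in\N$ with $(4r/\lambda_0)^{M_1}\ge4\theta$. Put $\ell=1+\diam X$ and $n=M_1\ell$, and suppose that $\diam\Lambda\ge\nu(2n+\ell)$. After a lattice symmetry, $X\subset\{-\ell<x_1\le0\}$ and $\Lambda$ extends at least to $x_1=n$.

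For $\lambda\in[0,\lambda_0]$ write $h-\lambda=h'-T-T^*$. Here $T$ is the shift in the positive $x_1$-direction, truncated to $\Lambda$, while $h'$ commutes with $x_1$ and $\|h'\|\le\lambda_+$. Let $\|u\|_\theta=\|\theta^{x_1}u\|$. If $u$ is supported in $\{x_1<n\}$, then $\|Tu\|_\theta=\theta\|u\|_\theta$, and hence
\[
\|(h-\lambda)u\|_\theta\ge(\theta-1-\lambda_+)\|u\|_\theta=\theta r\|u\|_\theta .
\]
Let $P$ be the monic Chebyshev polynomial of degree $n$ for $[0,\lambda_0]$. Its roots lie in this interval, on which $|P|\le2(\lambda_0/4)^n$. For a unit vector $u$ supported in $X$, the vector $P(h)u$ is supported in $\{x_1\le n\}$. Applying the last bound $n$ times gives
\[
\|P(h)u\|\ge\theta^{-n}\|P(h)u\|_\theta\ge r^n\theta^{-\ell}\ge4(\lambda_0/4)^n .
\]
On the other hand, $\|P(h)u\|\le2(\lambda_0/4)^n+\lambda_+^n\|\X^cu\|$. Thus $\|\X^cu\|\ge(\lambda_0/(4\lambda_+))^n$.
\end{proof}

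For $\lambda_0$ close to $\lambda_+$ no deterministic bound exists, since $S^c$ may be empty. The following substitute is proven in Appendix~\ref{app:UP}.

\begin{proposition}[Probabilistic Uncertainty Principle]\label{prop:UP}
Let $\lambda_0<\lambda_+$ and $\ell\in\N$. There are $C,c>0$, depending also on $\ell$, such that
\[
\PP\big(\omega(X)<e^{-CR}\big)\le Ce^{-cR}
\]
for all cubes $\Lambda$ of side length $L$, all $X\subset\Lambda$ with $\diam X\le\ell$, and all $1\le R\le L$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:LR}]
(a) Suppose that Lemma~\ref{lem:UP} applies to both $X$ and $Y$. Then \eqref{LRa} follows from Lemma~\ref{lem:smooth}, $\E(Q(X,Y))\le C_0|X||Y|e^{-\mu d(X,Y)}$ and $|X|\le e^{\nu\diam X}$. Otherwise $d(X,Y)\le\diam\Lambda\le M(1+\diam X+\diam Y)$, and \eqref{LRa} follows from $\LR(X,Y)\le2$.

(b) Here constants may depend on $\ell$. With $C,c$ from Proposition~\ref{prop:UP}, let $\Omega$ be the event that $\omega(X),\omega(Y)\ge e^{-CL}$, and let $s_0=c/(2C)$. Summing over $R$ shows that $\E(\chi_\Omega\omega(X)^{-s_0})$ and $\E(\chi_\Omega\omega(Y)^{-s_0})$ are bounded uniformly in $\Lambda,X,Y$. Take $s=\min\{1/3,\,s_0/3,\,c/(\nu\mu)\}$. Lemma~\ref{lem:smooth} and H\"older's inequality give
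\[
\E\big(\LR(X,Y)^s\big)\le C'\,\E(Q(X,Y))^s+4Ce^{-cL}.
\]
Since $d(X,Y)\le\nu L$, this proves \eqref{LRb}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

By \eqref{restr} and \eqref{phase},
\begin{equation}\label{exact}
\|[\tau_t(\W(f)_\I),\W(g)_\I]\|=C_fC_g\,|e^{i\beta_t(f,g)}-1| .
\end{equation}
For real $f$ one has $\beta_t(f,i\delta_y)=\langle f,\cos(2th^{1/2})\X\delta_y\rangle$.

(a) Here $\X=\one$ and $C_f=C_g=1$. Let $x\in X$ and $y\in Y$. Up to a sign, $\langle\delta_x,h^{|x-y|}\delta_y\rangle$ is the number of shortest paths from $x$ to $y$, so it is non-zero. Hence $\beta_t(\delta_x,i\delta_y)\ne0$ for some $t$. A suitable real multiple of $\delta_x$ makes the phase in \eqref{exact} equal to $\pi$.

(b) We construct a vector which is supported in the annulus, lies almost in the range of $\X$, and reaches the origin at a later time. Call an event \emph{likely} if its probability tends to one as $r\to\infty$, uniformly in $\Lambda$.

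By Lemma~\ref{lem:spec} there is $M_1\in\N$ such that, with $n=M_1r$, it is likely that $\tr\one_{U_n}\X\ge|U_r|+2$. Let $S'=\{j\in S:\|\one_{U_{2n}}\varphi_j\|^2\ge1/2\}$ and $M\ge4M_1$. For $j\in S\setminus S'$ we have $\sqrt2\|\one_{\Lambda\setminus U_{2n}}\varphi_j\|\ge1$, and for $j\in S'$ we have $\sqrt2\|\one_{U_{2n}}\varphi_j\|\ge1$. Bounding $\ell^2$-norms by $\ell^1$-norms gives
\begin{align*}
\sum_{j\in S\setminus S'}\|\one_{U_n}\varphi_j\|^2&\le\sqrt{2\lambda_0}\,Q(U_n,\Lambda\setminus U_{2n})\le1,\\
\sum_{j\in S'}\|\one_{\Lambda\setminus U_{Mr}}\varphi_j\|&\le\sqrt{2\lambda_0}\,Q(U_{2n},\Lambda\setminus U_{Mr})\le e^{-\mu Mr/4},
\end{align*}
where the last inequality in each line is likely by \eqref{loc}. The first line shows that $|S'|>|U_r|$. So there is a real unit vector $F=\sum_{j\in S'}a_j\varphi_j$ which vanishes on $U_r$. By the second line, $f=\one_{U_{Mr}}F$ satisfies
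\begin{equation}\label{tail}
\|\X^cf\|\le\|F-f\|\le e^{-\mu Mr/4}.
\end{equation}

Next we bound $|\varphi_j(0)|$ from below. For $v\in U_{2n}$, the rational function $m_v(E)=G(0,v;E)/G(v,v;E)$ does not depend on $k_v$. By Lemma~\ref{lem:neg} and (G1) there is $M_2\ge1$, independent of $M$, with $\PP(|m_v(E)|<e^{-M_2r})\le e^{-r}$ for $E\in[0,\lambda_+]$. By (G2) and Markov's inequality it is then likely that
\[
\sum_{v\in U_{2n}}\sigma_v\big(\{E:|m_v(E)|<e^{-M_2r}\}\big)<\frac1{2|U_{2n}|} .
\]
Each $j\in S'$ has a site $v\in U_{2n}$ with $\varphi_j(v)^2\ge1/(2|U_{2n}|)$. Taking residues gives $\varphi_j(0)=m_v(\gamma_j^2)\varphi_j(v)$. Thus $|\varphi_j(0)|\ge e^{-2M_2r}$ for all $j\in S'$, if $r$ is large.

The time average of $\beta_t(F,i\delta_0)^2$ is $\frac12\sum_ja_j^2\varphi_j(0)^2\ge\frac12e^{-4M_2r}$. Now require also $\mu M\ge16M_2$. By \eqref{tail}, for large $r$ there is $t$ with $|\beta_t(f,i\delta_0)|\ge\frac13e^{-2M_2r}$. Put $g=ie^{-M_2r}\delta_0$, and choose $a\in\R$ with $|a|\le3\pi e^{3M_2r}$ and $\beta_t(af,g)=\pi$. By \eqref{high} and \eqref{tail}, both $\|\one_{S^c}V(af)\|$ and $\|\one_{S^c}Vg\|$ are at most $Ce^{-M_2r}$. So $C_{af}C_g\to1$, and \eqref{exact} completes the proof. \qed

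\section{Exponential decay of dynamic correlations}\label{sec:cor}

In this section $\lambda_0\in(0,\lambda_+]$ is arbitrary, subject to \eqref{loc}. For $\kappa\in\N_0$ let $\I_\kappa=\{\alpha\in\I:\|\alpha\|_\infty\le\kappa\}$, and set
\[
C_\alpha(A,B,t)=\langle\psi_\alpha,\tau_t(A_\I)B_\I\psi_\alpha\rangle-\langle\psi_\alpha,A_\I\psi_\alpha\rangle\langle\psi_\alpha,B_\I\psi_\alpha\rangle ,
\]
\[
\mathcal C_\kappa(A,B)=\sup_{\alpha\in\I_\kappa}\sup_{t\in\R}|C_\alpha(A,B,t)| .
\]
For $x\in X\ne\Lambda$ let $d_X(x)=d(x,\Lambda\setminus X)$, and let $\partial X=\{x\in X:d_X(x)=1\}$.

\begin{thm}[Clustering at the One-Particle Rate]\label{thm:cor}\
\begin{itemize}
\item[(a)] For all $f,g:\Lambda\to\C$,
\begin{equation}\label{corW}
\E\big(\mathcal C_\kappa(\W(f),\W(g))\big)\le\big(\kappa+\tfrac12\big)\max\{1,\lambda_0\}\,C_0\sum_{x,y}|f(x)g(y)|e^{-\mu|x-y|}.
\end{equation}
Moreover, for all $x,y\in\Lambda$,
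\begin{equation}\label{corsharp}
\lim_{\varepsilon\to0}\varepsilon^{-2}\,\E\big(\mathcal C_\kappa(\W(\varepsilon\delta_x),\W(\varepsilon\delta_y))\big)=\big(\kappa+\tfrac12\big)\E(Q(x,y)).
\end{equation}
\item[(b)] For disjoint $X,Y\subset\Lambda$, with the supremum taken over the unit balls of $\A_X$ and $\A_Y$,
\begin{equation}\label{corA}
\E\Big(\sup_{A,B}\mathcal C_\kappa(A,B)\Big)\le C(\kappa+1)^2\sum_{x\in X,\,y\in Y}\big(d_X(x)d_Y(y)\big)^{1/4}e^{-\mu|x-y|}.
\end{equation}
For each $\mu'\in(0,\mu)$ this is at most $C_{\mu'}(\kappa+1)^2\min\{|\partial X|,|\partial Y|\}e^{-\mu'd(X,Y)}$.
\end{itemize}
\end{thm}

In \cite[Theorem~6.1]{ARSS} the sum in \eqref{corW} appears to the power $1/(\kappa+1)$. By \eqref{corsharp}, a bound of the form \eqref{corW} must grow linearly in $\kappa$ and cannot decay faster than the eigenfunction correlator. For position and momentum operators in fully localized systems, a prefactor linear in $\kappa$ was found in \cite{ARSS17}. We do not claim that the power $2$ in \eqref{corA} is optimal.

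\begin{proof}[Proof of (a)]
Let $\eta=e^{2it\gamma}Vf$ and $\xi=Vg$. With one-mode Weyl operators $W_z$ and number states $|n\rangle$, \eqref{restr} gives
\[
C_\alpha(\W(f),\W(g),t)=C_fC_g\Big(\prod_{j\in S}\langle\alpha_j|W_{\eta_j}W_{\xi_j}|\alpha_j\rangle-\prod_{j\in S}\langle\alpha_j|W_{\eta_j}|\alpha_j\rangle\langle\alpha_j|W_{\xi_j}|\alpha_j\rangle\Big).
\]
All factors have modulus at most one. The $j$-th factors of the two products differ by
\[
\langle\alpha_j|(W_{\eta_j}-\one)(\one-|\alpha_j\rangle\langle\alpha_j|)(W_{\xi_j}-\one)|\alpha_j\rangle .
\]
Since $\|(W_z-\one)|n\rangle\|\le\|\Phi(z)|n\rangle\|=(n+\frac12)^{1/2}|z|$, telescoping yields
\[
\mathcal C_\kappa(\W(f),\W(g))\le\big(\kappa+\tfrac12\big)\sum_{j\in S}|(Vf)_j(Vg)_j| .
\]
This gives \eqref{corW} by \eqref{low}, and also the upper bound in \eqref{corsharp}. For the lower bound take $\alpha=\kappa\one_S$. As $\varepsilon\to0$,
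\[
\varepsilon^{-2}C_\alpha(\W(\varepsilon\delta_x),\W(\varepsilon\delta_y),t)\to-\frac12\sum_{j\in S}\gamma_j^{-1}\varphi_j(x)\varphi_j(y)\big((\kappa+1)e^{-2it\gamma_j}+\kappa e^{2it\gamma_j}\big).
\]
The $\gamma_j$ are almost surely rationally independent. By Kronecker's theorem, the supremum over $t$ of the modulus of the limit is $(\kappa+\frac12)Q(x,y)$. Fatou's lemma finishes the proof.
\end{proof}

Part (b) rests on a deterministic inequality. It involves the weights
\[
w_j(X)=\sup\big\{|(Vf)_j|:\ \supp f\subset X,\ \|Vf\|=1\big\}\le1 .
\]

\begin{lem}\label{lem:cov}
There is a universal constant $C$ such that, for $A\in\A_X$ and $B\in\A_Y$,
\[
\mathcal C_\kappa(A,B)\le C(\kappa+1)^2\|A\|\|B\|\,\Theta,\qquad \Theta=\sum_{j\in S}w_j(X)w_j(Y).
\]
\end{lem}

\begin{proof}
We may assume $A\in\A_X^0$, $B\in\A_Y^0$ and $\|A\|,\|B\|\le1$. As $\mathcal C_\kappa(A,B)\le2$, we may also assume $\Theta\le1/2$. Fix $t$ and $\alpha\in\I_\kappa$. We work with two copies of the system, with one-particle space $\C^{|\Lambda|}\oplus\C^{|\Lambda|}$, in the state $\Psi=\psi_\alpha\otimes\psi_\alpha$.

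\emph{Step 1: Moments.} The vector $b_{j_1}\cdots b_{j_m}\Psi$ has norm at most $\kappa^{m/2}$. Two such vectors are orthogonal unless their indices agree up to a permutation. Hence $\|b(\zeta_1)\cdots b(\zeta_m)\Psi\|^2\le m!\,\kappa^m\prod_i\|\zeta_i\|^2$. Writing a squared norm as an expectation in $\Psi$ and normal ordering, we get for $m\le4$
\begin{equation}\label{mom}
\|\Phi(\zeta_1)\cdots\Phi(\zeta_m)\Psi\|\le C(\kappa+1)^{m/2}\prod_i\|\zeta_i\| .
\end{equation}

\emph{Step 2: Exchanging one mode at a time.} This step is an operator version of the resampling formula for covariances, see e.g.\ \cite{Ch}. Let $e_j=(\delta_j,-\delta_j)/\sqrt2$ and
\[
N_j=b(e_j)^*b(e_j)=\tfrac12\big(\Phi(e_j)^2+\Phi(ie_j)^2-1\big).
\]
Conjugation by $e^{isN_j}$ maps $W_\zeta$ to $W_{u\zeta}$, where the unitary $u=\one+(e^{is}-1)|e_j\rangle\langle e_j|$ acts only on the two copies of mode $j$. In particular, $\Pi_j=e^{i\pi N_j}$ exchanges these copies, and $\Pi_j\Psi=\Psi$.

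For a set $Z$ of modes let $\Pi_Z=\prod_{j\in Z}\Pi_j$ and $B_Z=\Pi_Z(B\otimes\one)\Pi_Z$. Put $\tilde A=\tau_t(A)\otimes\one$. Checking on Weyl operators with \eqref{restr}, one finds
\[
C_\alpha(A,B,t)=\langle\Psi,\tilde A(B_{S^c}-B_{S^c\cup S})\Psi\rangle .
\]
Add the elements of $S$ to $S^c$ one by one. This produces one term for each $j\in S$, with some $Z\supset S^c$, of the form
\begin{align*}
\langle\Psi,\tilde A(B_Z-\Pi_jB_Z\Pi_j)\Psi\rangle
&=\tfrac12\langle\Psi,(\tilde A-\Pi_j\tilde A\Pi_j)(B_Z-\Pi_jB_Z\Pi_j)\Psi\rangle\\
&=-\frac12\int_0^\pi\!\!\int_0^\pi\langle\Psi,[N_j,A'][N_j,B']\Psi\rangle\,ds\,ds' .
\end{align*}
Here $A'=e^{isN_j}\tilde Ae^{-isN_j}$ and $B'=e^{is'N_j}B_Ze^{-is'N_j}$. It remains to bound the integrand by $C(\kappa+1)^2w_j(X)w_j(Y)$.

\emph{Step 3: Splitting the fields.} The operators $A'$ and $B'$ are combinations of Weyl operators $W_\zeta$, $\zeta\in F_A$, and $W_\xi$, $\xi\in F_B$. The real subspaces $F_A$ and $F_B$ are the images of $V\ell^2(X)\oplus0$ and $V\ell^2(Y)\oplus0$ under unitaries which act separately on each pair of copies of a mode. So the components of $\zeta$ and $\xi$ in the $i$-th pair have norms at most $w_i(X)\|\zeta\|$ and $w_i(Y)\|\xi\|$. For $i\in S^c$ these components lie in different copies. Therefore $|\langle\zeta,\xi\rangle|\le\Theta\|\zeta\|\|\xi\|$, and
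\[
\|\zeta+\xi\|^2\ge\tfrac12\big(\|\zeta\|^2+\|\xi\|^2\big).
\]
Let $e\in\{e_j,ie_j\}$. The Riesz lemma on $F_A+F_B$ now gives vectors $e^A,e^B$ with
\[
\IM\langle e^A,\zeta+\xi\rangle=\IM\langle e,\zeta\rangle,\qquad \IM\langle e^B,\zeta+\xi\rangle=\IM\langle e,\xi\rangle,
\]
and $\|e^A\|\le\sqrt2w_j(X)$, $\|e^B\|\le\sqrt2w_j(Y)$. Put $e^0=e-e^A-e^B$, so that $\|e^0\|\le4$. By \eqref{CCR}, $\Phi(e^A)$ commutes with $B'$, $\Phi(e^B)$ commutes with $A'$, and $\Phi(e^0)$ commutes with both.

We have $[\Phi(e)^2,A']=\Phi(e)[\Phi(e^A),A']+[\Phi(e^A),A']\Phi(e)$, and similarly for $B'$. Split each remaining $\Phi(e)$ into its three parts. Then $[N_j,A'][N_j,B']$ becomes a sum of a bounded number of products $M_1A'M_2B'M_3$. The monomials $M_i$ contain four fields in total, including at least one of type $A$ and one of type $B$.

Reorder $M_2$ so that its fields of type $B$ stand on the left. Each commutator arising here replaces two fields by a scalar, bounded by the product of the norms of their arguments. Then move the fields of type $B$ in $M_2$ to the left of $A'$, and its other fields to the right of $B'$. All fields now act directly on one of the two vectors $\Psi$, and \eqref{mom} gives the required bound.
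\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cor}(b)]
Let $\supp f\subset X$ and $\|Vf\|^2=\|h^{-1/4}\RE f\|^2+\|h^{1/4}\IM f\|^2=1$, and let $x\in X$. Then $|\RE f(x)|\le\lambda_+^{1/4}$. For the imaginary part choose $x'\in\Lambda\setminus X$ with $|x-x'|=d_X(x)$, and put $u=\delta_x-\delta_{x'}$. Summing along a shortest path gives $|\langle u,g\rangle|^2\le d_X(x)\langle g,hg\rangle$ for all $g$, that is, $\|h^{-1/2}u\|^2\le d_X(x)$. Hence
\[
|\IM f(x)|^2=|\langle u,\IM f\rangle|^2\le\|h^{-1/4}u\|^2\le\|u\|\|h^{-1/2}u\|\le\sqrt{2d_X(x)} .
\]
It follows that $w_j(X)\le C\gamma_j^{-1/2}\sum_{x\in X}d_X(x)^{1/4}|\varphi_j(x)|$. Lemma~\ref{lem:cov} and \eqref{loc} now give \eqref{corA}.

For the last claim, note that $d_X(x),d_Y(y)\le|x-y|$ and that a shortest path from $x$ to $y$ meets $\partial X$. With $\varepsilon=(\mu-\mu')/2$, the sum in \eqref{corA} is therefore at most
\[
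C_{\mu'}e^{-\mu'd(X,Y)}\sum_{x\in X,\,y\in Y}e^{-\varepsilon|x-y|}\le C_{\mu'}e^{-\mu'd(X,Y)}|\partial X|\Big(\sum_{z\in\Z^\nu}e^{-\varepsilon|z|}\Big)^2 .
\]
The same holds with $\partial Y$.
\end{proof}

\appendix

\section{The uncertainty principle up to the top of the spectrum}\label{app:UP}

Here we prove Proposition~\ref{prop:UP}. A vector supported in $X$ with very little spectral weight above $\lambda_0$ must be nearly orthogonal to the tails of all distant modes of high energy. We choose $|X|$ such modes using only the potential away from $X$. We then use the potential near $X$ to show that their tails are quantitatively linearly independent.

All constants may depend on $\ell$, and we may assume that $R$ is large. Enlarging $X$ can only decrease $\omega(X)$, so we may also assume that $X$ is a box, of diameter at most $\nu\ell$. Let $N$ be its outer boundary in $\Lambda$, and put
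\[
X^+=X\cup N,\qquad D=\Lambda\setminus X^+,\qquad n=|X|,\qquad n_+=|X^+| .
\]
Each site of $N$ has exactly one neighbor in $X$. In (G3) we may take $\lambda_1>\max\{\lambda_0,k_+\}$, and we set $J=[\lambda_1,\lambda_+]$. As $R\le L$, there is a cube $U\subset D$ of side length at least $cR$ whose points are within distance $CR$ of $X$, and at distance at least $cR$ from $\Z^\nu\setminus D$.

\subsection*{Step 1: Trial vectors}

For $v\in U$ and $E\in J$ put $G_v=G_{D\setminus\{v\}}(E)$. When this exists, define
\begin{gather*}
\phi=\delta_v-G_vh\delta_v,\qquad \xi=-\one_{X^+}h\phi,\qquad K=\one_{X^+}(h-E-hG_vh)\one_{X^+},\\
\eta=\adj(K)\xi,\qquad \Psi=(\det K)\phi+\eta-G_vh\eta ,
\end{gather*}
where $K$ is a matrix on $\ell^2(X^+)$. The vector $\xi$ is supported in $N$. It depends neither on $k_v$ nor on the potential in $X^+$. The rows of $K$ indexed by $X$ agree with those of $h-E$.

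By construction, $(h-E)\Psi$ vanishes on $D\setminus\{v\}$. On $X^+$ it equals $-(\det K)\xi+K\eta=0$. Thus, for some $a\in\R$,
\begin{equation}\label{quasi}
(h-E)\Psi=a\delta_v,\qquad \one_{X^+}\Psi=\eta,\qquad \Psi(v)=\det K .
\end{equation}
For fixed $E$ it follows that, almost surely,
\begin{equation}\label{xi}
\xi=G(v,v;E)^{-1}K\one_{X^+}G(E)\delta_v .
\end{equation}

Let $x\in X^+$. Let $U'$ be a cube centered at $v$, of side length at least $cR$, which lies in $D$ together with its neighbors. For $\IM z>0$, the vector $G(z)\delta_x$ solves $(h_\infty-z)u=0$ on $U'$. Applying $G_\infty(z)$ to $(h_\infty-z)\one_{U'}G(z)\delta_x$ gives
\[
|G(v,x;z)|\le\sum_{(y,y')}|G_\infty(v,y;z)||G(y',x;z)| .
\]
The sum is over the ordered pairs of neighbors of which exactly one lies in $U'$. By (G1), (G3), Cauchy-Schwarz and Fatou's lemma, $\E|G(x,v;E)|^{1/4}\le Ce^{-cR}$. By Lemma~\ref{lem:neg}, $\E|G(x,v;E)|^{-1/4}\le e^{CR}$.

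Schur's formula gives $K^{-1}=\one_{X^+}G_{\Lambda\setminus\{v\}}(E)\one_{X^+}$ and $G(v,v;E)^{-1}=(h-E-hG_{\Lambda\setminus\{v\}}(E)h)(v,v)$. So, by (G1), $\|K^{\pm1}\|$ and $|G(v,v;E)|^{\pm1}$ have bounded moments of order $1/2$. H\"older's inequality and \eqref{xi} yield $\E\|\xi\|^{1/8}\le Ce^{-cR}$ and $\E\|\xi\|^{-1/8}\le e^{CR}$. Hence there are $C_1,c_1>0$ such that
\begin{equation}\label{good1}
e^{-C_1R}\le\|\xi\|\le e^{-c_1R}
\end{equation}
except with probability $Ce^{-cR}$.

Define $T$ by $T^{n(n_++2)}=e^{c_1R/2}$. Call the pair $(v,E)$ \emph{good} if $G_v$ exists, \eqref{good1} holds, and
\begin{equation}\label{good2}
\sum_{y'\in X^+\cup\{v\}}|\langle\delta_y,G_vh\delta_{y'}\rangle|\le Te^{\mu d(y,X)/4}\qquad\text{for all }y\in\Lambda .
\end{equation}
By (G1), \eqref{good2} fails with probability at most $CT^{-1/2}$. So each fixed pair is good except with probability $Ce^{-cR}$. Whether it is good depends only on the potential in $D\setminus\{v\}$.

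\subsection*{Step 2: Choice of energies}

Let $\sigma_v$ be the spectral measure of $h_D$ and $\delta_v$. Fix $n|N|$ disjoint closed intervals $J_i\subset J$ of positive length. By Lemma~\ref{lem:spec}, and by (G2) with Fubini's theorem and Markov's inequality, we have except with probability $Ce^{-cR}$
\begin{equation}\label{ext}
\min_i\sum_{v\in U}\sigma_v(J_i)\ge1,\qquad \sum_{v\in U}\sigma_v\big(\{E\in J:(v,E)\text{ is not good}\}\big)<1 .
\end{equation}
This event depends only on the potential in $D$. Fix such a potential satisfying \eqref{ext}. For each $i$ there is then a good pair $(v_i,E_i)$ such that $E_i\in J_i$ is an atom of $\sigma_{v_i}$. We attach the index $i$ to the objects from Step~1.

Each $\xi_i$ attains its largest modulus at some site of $N$. By the pigeonhole principle and after relabeling, there is one site $w\in N$ with
\begin{equation}\label{pigeon}
|\xi_i(w)|\ge|N|^{-1/2}\|\xi_i\|,\qquad i=1,\dots,n .
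\end{equation}
None of these choices involves the potential in $X^+$. Therefore
\[
P=\det\Big(\frac{\eta_i(x)}{\|\xi_i\|}\Big)_{x\in X,\ 1\le i\le n}
\]
is a polynomial in the variables $k_y$, $y\in X^+$, of degree at most $n$ in each.

\subsection*{Step 3: If $\omega(X)$ is small, then so is $P$}

By \eqref{loc}, except with probability $C/T$,
\begin{equation}\label{Xdecay}
\sum_{x\in X}|\langle\delta_y,\X^c\delta_x\rangle|\le Te^{-3\mu d(y,X)/4}\qquad\text{for all }y\in\Lambda .
\end{equation}
Suppose that this holds and that $\omega(X)<e^{-2(C_1+c_1)R}$. Let $u$ be a unit vector supported in $X$ with $\|\X^cu\|=\omega(X)$.

By \eqref{good2}, $\|K_i\|\le CT$, and therefore
\[
\|\eta_i\|\le CT^{n_+}\|\xi_i\|,\qquad |\Psi_i(y)|\le CT^{n_++1}e^{\mu d(y,X)/4}.
\]
Since $E_i$ is an atom of $\sigma_{v_i}$, the operator $h_D$ has an eigenvector for $E_i$ with value one at $v_i$. As $h_{D\setminus\{v_i\}}-E_i$ is invertible, this eigenvector is $\phi_i$. Thus $(h-E_i)\phi_i=-\xi_i$. Taking the inner product of \eqref{quasi} with $\phi_i$ gives $a_i=-\langle\xi_i,\eta_i\rangle$. Hence
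\[
\|\X\Psi_i\|\le\frac{|a_i|}{\lambda_1-\lambda_0}\le CT^{n_+}\|\xi_i\|^2 .
\]
The gain is that this bound is quadratic in the small vector $\xi_i$, whereas $\eta_i$ is linear in it.

For the part above $\lambda_0$, the geometric mean of \eqref{Xdecay} and $\|\X^cu\|=\omega(X)$ gives $|(\X^cu)(y)|\le(\omega(X)T)^{1/2}e^{-3\mu d(y,X)/8}$. Altogether,
\[
|\langle u,\eta_i\rangle|=|\langle u,\Psi_i\rangle|\le\|\X\Psi_i\|+|\langle\X^cu,\Psi_i\rangle|\le CT^{n_++2}\big(\|\xi_i\|^2+\omega(X)^{1/2}\big).
\]
By \eqref{good1}, the matrix defining $P$ thus has a singular value at most $CT^{n_++2}e^{-c_1R}$. Its norm is at most $CT^{n_+}$. By the choice of $T$,
\begin{equation}\label{Psmall}
|P|\le Ce^{-c_1R/2}.
\end{equation}

\subsection*{Step 4: $P$ is rarely small}

Let $x_0$ be the neighbor of $w$ in $X$. For $x\in X$ we have $\eta_i(x)=\sum_{y\in N}\adj(K_i)(x,y)\xi_i(y)$, and $\adj(K_i)(x,y)$ does not involve $k_y$. So only $y=w$ contributes to the coefficient of $\prod_{y\in N\setminus\{w\}}k_y$ in $\eta_i(x)$. This coefficient is found by deleting the rows and columns of $K_i$ indexed by $N\setminus\{w\}$, and it equals
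\[
\xi_i(w)\,\big(\adj(h_X-E_i)\delta_{x_0}\big)(x).
\]
By the Cayley-Hamilton theorem, $\adj(h_X-E)=\sum_{m=0}^{n-1}r_m(E)h_X^m$, where $r_m$ is a polynomial in $E$ of degree $n-1-m$ with leading coefficient $\pm1$. Hence the coefficient of $\prod_{y\in N\setminus\{w\}}k_y^n$ in $P$ is
\begin{equation}\label{coef}
\pm\prod_{i=1}^n\frac{\xi_i(w)}{\|\xi_i\|}\ \prod_{1\le i<i'\le n}(E_i-E_{i'})\ \det\big(\delta_{x_0},h_X\delta_{x_0},\dots,h_X^{n-1}\delta_{x_0}\big).
\end{equation}

The last determinant is a polynomial in the $k_x$, $x\in X$, with integer coefficients. To see that it is not identically zero, we show that for each connected $Z\ni x_0$ the vector $\delta_{x_0}$ is cyclic for $h_Z$ with some real potential. This is clear for $|Z|=1$. Otherwise choose $y\in Z$, $y\ne x_0$, such that $Z\setminus\{y\}$ is connected, and by induction a suitable potential on $Z\setminus\{y\}$. As $k_y\to\infty$, the lowest $|Z|-1$ eigenvalues of $h_Z$ and their eigenvectors converge to those of $h_{Z\setminus\{y\}}$. For large $k_y$ these eigenvalues are thus simple, with eigenvectors not vanishing at $x_0$. The same holds for the top eigenvalue by the Perron-Frobenius theorem, after conjugation with $(-1)^{|x|}$. This proves cyclicity.

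Order the variables so that those in $N\setminus\{w\}$ come first. By \eqref{coef}, \eqref{pigeon} and the separation of the $J_i$, the lexicographically largest monomial of $P$ has a coefficient of modulus at least $c$. By Lemma~\ref{lem:poly}, the conditional probability of \eqref{Psmall}, given the potential in $D$, is at most $Ce^{-c_1R/(4n)}$. Adding the probabilities that \eqref{ext} or \eqref{Xdecay} fails, we obtain
\[
\PP\big(\omega(X)<e^{-2(C_1+c_1)R}\big)\le Ce^{-cR},
\]
which proves Proposition~\ref{prop:UP}. \qed

\end{document}
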